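\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\R^d}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Cc}{C_c^\infty(\Rd\setminus\{0\})}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dive}{div}

\title[A short proof of the convergence of nonlocal curvature flows]
{A short proof of the convergence of nonlocal curvature flows
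to their anisotropic local limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cesaroni and Pagliari showed that rescaled nonlocal curvatures, and the
level-set flows they drive, converge to an anisotropic mean curvature and to
its flow. We give a short proof of both results, under weaker assumptions on
the kernel. One integration by parts bounds the rescaled operators, at all
scales, by a weighted Sobolev norm of the kernel. Their limit can therefore be
computed on smooth kernels with compact support. The same bound controls the
solutions near the initial time and at critical points of the test functions.
\end{abstract}

\maketitle

\section{Introduction}

In this note we give a new proof of the theorem of Cesaroni and Pagliari
\cite{CP} on the local limit of nonlocal curvature flows.

Let $d\geq2$ and let $K\colon\Rd\setminus\{0\}\to[0,+\infty)$ be an even
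kernel. With $\tilde\chi_E:=\chi_E-\chi_{E^c}$, the \emph{rescaled nonlocal
curvature} of a set $E$ at $x\in\partial E$ is
\begin{equation}\label{eq:Heps}
H_\ep(E,x):=-\frac1\ep\lim_{r\to0^+}\int_{\{|y|>r\}}
K(y)\,\tilde\chi_E(x+\ep y)\de y,\qquad\ep>0.
\end{equation}
This is $1/\ep$ times the curvature associated with the kernel
$\ep^{-d}K(\cdot/\ep)$. Motions with such velocities originate in dislocation
dynamics \cite{AHLM}, and their level-set theory was developed in
\cite{Imb,CMP}.

The limit as $\ep\to0^+$ is described by the matrices
\begin{equation}\label{eq:MK}
M_K(e):=\int_{e^\perp}K(z)\,z\otimes z\de\Hd(z),\qquad e\in\Sd.
\end{equation}
Write $\hat p:=p/|p|$. If $\Sigma=\partial E$ is of class $C^2$ and $\phi$ is
a $C^2$ defining function near $x\in\Sigma$, positive inside $E$, we put
\[
H_0(\Sigma,x):=-\frac{1}{|\nabla\phi(x)|}
\tr\Bigl(M_K\bigl(\widehat{\nabla\phi(x)}\bigr)\nabla^2\phi(x)\Bigr).
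\]
Our only further hypothesis on the kernel is
\begin{equation}\label{eq:hyp}
K\in W^{1,1}_{\mathrm{loc}}(\Rd\setminus\{0\}),\qquad
\int_{\Rd}\bigl(|y|K(y)+|y|^2|\nabla K(y)|\bigr)\de y<+\infty.
\end{equation}
Every kernel admitted in \cite{CP} satisfies it, as we prove in
Lemma~\ref{stm:moments}. The first result concerns the curvatures.

\begin{theorem}\label{stm:main1}
Let $K\geq0$ be even and satisfy \eqref{eq:hyp}. If $E\subset\Rd$ has a
compact boundary $\Sigma$ of class $C^2$, then
$H_\ep(E,\cdot)\to H_0(\Sigma,\cdot)$ uniformly on $\Sigma$ as $\ep\to0^+$.
\end{theorem}

The main result concerns the level-set equations of the two motions,
\begin{gather}
\partial_tu+|\nabla u|\,H_\ep\bigl(\{u(t,\cdot)\geq u(t,x)\},x\bigr)=0,
\qquad u(0,\cdot)=u_0,\label{eq:eps-pb}\\
\partial_tu-\tr\bigl(M_K(\widehat{\nabla u})\nabla^2u\bigr)=0,
\qquad u(0,\cdot)=u_0.\label{eq:lim-pb}
\end{gather}

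\begin{theorem}\label{stm:main2}
Let $K\geq0$ be even and satisfy \eqref{eq:hyp}, and let $u_0\colon\Rd\to\R$
be bounded and Lipschitz. For each $\ep>0$, let $u_\ep$ be a bounded viscosity
solution to \eqref{eq:eps-pb}. Then, as $\ep\to0^+$, the functions $u_\ep$
converge locally uniformly in $[0,+\infty)\times\Rd$ to the unique bounded
viscosity solution to \eqref{eq:lim-pb}.
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{CP}. In that paper
$u_0$ is also constant outside a compact set, and $u_\ep$ is the bounded
solution supplied by \cite{CMP}.

The proof in \cite{CP} writes $\Sigma$ as a graph and estimates near and far
interactions separately. It then obtains compactness of $\{u_\ep\}$ from
estimates on balls in three ranges of radii. Finally, it identifies the limit
through De Giorgi's barriers, using the theorems of \cite{BN,CDNV} that relate
barriers to viscosity solutions. Another route is the abstract stability
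theorem of Cesaroni, De Luca, Novaga, and Ponsiglione \cite{CDNP}. It takes as
hypotheses the uniform continuity of the curvatures, uniform bounds on balls,
and convergence of the curvatures along converging sequences of sets. Its
application to the setting of \cite{CP} is proposed there but not carried out.
Cygan, Grzywny, and Lenczewska \cite{CGL} follow that route for kernels that
are products of an angular factor and a monotone radial profile.

Our argument rests on the inequality
\begin{equation}\label{eq:key-intro}
|\nabla\phi(x)|\,\bigl|H_\ep(\{\phi\geq\phi(x)\},x)\bigr|
\leq\norm{K}\,\sup|\nabla^2\phi|\qquad\text{for all }\ep>0,
\end{equation}
where $\norm K$ is a norm equivalent to the integral in \eqref{eq:hyp}. It
follows from Taylor's formula and one integration by parts. Since $H_\ep$ is
linear in $K$, it reduces the computation of the limit to smooth kernels with
compact support, which have neither a singularity nor a tail. Since its
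right-hand side involves neither $\ep$ nor $\nabla\phi(x)$, it also takes care
of critical points and of the initial condition. We need no geometric
barriers, no equicontinuity of $\{u_\ep\}$, and no comparison principle for
\eqref{eq:eps-pb}. The only result on geometric flows that we quote is the
classical comparison principle for the local equation \eqref{eq:lim-pb}. Being
a density argument, our proof does not give the explicit error bound of
\cite[Lemma 5.1]{CP}.

The remaining tools are well known. We pass to the limit with the half-relaxed
limits of Barles and Perthame \cite{BP}. Da Lio, Forcadel, and Monneau
\cite{DFM} did the same for bounded kernels under a logarithmic scaling. The
method is also standard for threshold dynamics \cite{BG,IPS}, where moments
like \eqref{eq:MK} arise from a computation like that in
Section~\ref{sec:curv}. Cancelling the tangent half-space is the usual way to
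handle the principal value, see \cite{Imb,CP}. Smooth approximations of the
fractional kernel are used, for another purpose, in \cite{CFMN}.

\subsection*{Structure of the paper}
Section~\ref{sec:K} compares \eqref{eq:hyp} with the hypotheses of \cite{CP}.
Inequality \eqref{eq:key-intro} is proved in Section~\ref{sec:prel}, and
Section~\ref{sec:visc} fixes the notions of solution. We prove
Theorem~\ref{stm:main1} in Section~\ref{sec:curv}, bound the solutions in
Section~\ref{sec:apriori}, and prove Theorem~\ref{stm:main2} in
Section~\ref{sec:conv}.

\section{Assumptions on the kernel}\label{sec:K}

Let $\KK$ be the space of all $G\in W^{1,1}_{\mathrm{loc}}(\Rd\setminus\{0\})$,
not necessarily even or nonnegative, such that
\[
\norm G:=\int_{\Rd}\bigl(|y|^2|\nabla G(y)|+2d\,|y||G(y)|\bigr)\de y<+\infty.
\]
Thus \eqref{eq:hyp} means that $K\in\KK$. The values of $G\in\KK$ on a
hyperplane $e^\perp$, as in \eqref{eq:MK}, are those of its Sobolev trace.
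This agrees with \cite{CP}, where one takes the representative that is
absolutely continuous on almost all lines parallel to $e$.

\emph{The space $\Cc$ is dense in $\KK$.} Indeed, take cutoffs $\zeta_j\in\Cc$
with $0\leq\zeta_j\leq1$, $\zeta_j=1$ on $\{1/j\leq|y|\leq j\}$, and
$|\nabla\zeta_j(y)|\leq C/|y|$. Then $\norm{G-\zeta_jG}\to0$ by dominated
convergence, and it remains to mollify $\zeta_jG$.

The kernels of \cite{CP} are even, nonnegative, and of class $W^{1,1}$ outside
every ball centered at $0$. Among other conditions, they satisfy
\cite[(2.6), (2.7)]{CP}: there are $a_0,b_0>0$ such that, for each $e\in\Sd$,
\begin{equation}\label{eq:CP}
\limsup_{\lambda\to0^+}\frac1\lambda\int_{Q_\lambda(e)}K\de y\leq a_0,\qquad
\limsup_{\lambda\to0^+}\frac1\lambda\int_{Q_\lambda(e)}|y||\nabla K|\de y\leq b_0.
\end{equation}
Here $Q_\lambda(e):=\{y:|y\cdot e|\leq\frac\lambda2|\pi_{e^\perp}y|^2\}$, and
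$\pi_{e^\perp}$ is the orthogonal projection onto $e^\perp$. Averaging over
$e$ gives our hypothesis.

\begin{lemma}\label{stm:moments}
If $0\leq K\in W^{1,1}_{\mathrm{loc}}(\Rd\setminus\{0\})$ satisfies
\eqref{eq:CP}, then it satisfies \eqref{eq:hyp}.
\end{lemma}

\begin{proof}
Let $\sigma$ be the uniform probability measure on $\Sd$. If
$0<\lambda|y|\leq1$ and $|\hat y\cdot e|\leq\lambda|y|/4$, then
$|\pi_{e^\perp}y|^2\geq|y|^2/2$, and so $y\in Q_\lambda(e)$. For fixed $y$,
these directions $e$ form a band of measure at least $c\lambda|y|$, with
$c=c(d)>0$. Put $g_k:=\min\{K+|y||\nabla K|,k\}\,\chi_{B(0,k)}$. For
$\lambda\leq1/k$, Fubini's theorem gives
\[
c\int_{\Rd}|y|\,g_k\de y
\leq\int_{\Sd}\Bigl(\frac1\lambda\int_{Q_\lambda(e)}g_k\de y\Bigr)\de\sigma(e).
\]
The term in parentheses is bounded uniformly in $e$ and $\lambda$, because
$Q_\lambda(e)\cap B(0,k)$ has volume at most $C(d,k)\lambda$. By the reverse
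Fatou lemma and \eqref{eq:CP}, letting $\lambda\to0^+$ yields
$c\int|y|g_k\de y\leq a_0+b_0$. Now let $k\to+\infty$.
\end{proof}

From now on, $K$ is an even, nonnegative element of $\KK$.

\begin{example}
If $K$ is radial, nonincreasing, and $C^1$ away from $0$, polar coordinates
show that \eqref{eq:hyp} holds exactly when the integral \eqref{eq:MK}
converges. For instance, $K(y)=(2+|y|)^{-d-1}(\log(2+|y|))^{-2}$ is allowed,
although it lacks the decay $O(|y|^{-d-1-s})$, $s>0$, required in \cite{CP}.
\end{example}

\section{Preliminary estimates on the curvature functionals}\label{sec:prel}

We first bound the mass of a kernel in the region between two tangent balls.
The inversion $y\mapsto y/|y|^2$ maps this region to a flat slab, where one
would integrate by parts along a constant vector field. The field $V$ below is
the pullback of that constant field, the classical generator of special
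conformal maps.

\begin{lemma}\label{stm:slab}
For all $G\in\KK$, $e\in\Sd$, and $\lambda\geq0$,
\begin{equation}\label{eq:slab}
\int_{\{|y\cdot e|\leq\lambda|y|^2\}}|G|\de y\leq\lambda\norm G
\qquad\text{and}\qquad
\int_{e^\perp}|z|^2|G|\de\Hd\leq\norm G.
\end{equation}
Moreover, $M_G$ is continuous on $\Sd$.
\end{lemma}

\begin{proof}
Suppose first that $G\in\Cc$, and set
\[
h(y):=\frac{y\cdot e}{|y|^2},\qquad
V(y):=|y|^4\nabla h(y)=|y|^2e-2(y\cdot e)y.
\]
Then $|V|=|y|^2$, $V\cdot\nabla h=1$, and $\dive V=-2d\,(y\cdot e)$. The
truncation $h_\lambda:=\max\{-\lambda,\min\{h,\lambda\}\}$ satisfies
$V\cdot\nabla h_\lambda=\chi_{\{|h|\leq\lambda\}}$ a.e., and $|G|$ is Lipschitz
with $|\nabla|G||\leq|\nabla G|$. Therefore
\[
\int_{\{|h|\leq\lambda\}}|G|\de y
=\int_{\Rd}|G|\,V\cdot\nabla h_\lambda\de y
=-\int_{\Rd}h_\lambda\dive(|G|V)\de y\leq\lambda\norm G.
\]
The second inequality follows by integrating over $z\in e^\perp$ the bound
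\[
|z|^2|G(z)|\leq\int_0^{+\infty}\bigl|\nabla(|\cdot|^2G)(z+\tau e)\bigr|\de\tau.
\]
Continuity of $M_G$ is clear from the formula
$M_G(Re)=\int_{e^\perp}G(Rz)\,Rz\otimes Rz\de\Hd$, valid for every rotation $R$.

For general $G\in\KK$, take $G_j\in\Cc$ with $\norm{G_j-G}\to0$. Then
$G_j\to G$ in $W^{1,1}_{\mathrm{loc}}(\Rd\setminus\{0\})$, so the traces
converge in $L^1_{\mathrm{loc}}(e^\perp\setminus\{0\})$, and \eqref{eq:slab}
passes to the limit by Fatou's lemma. Applied to $G_j-G$, it shows that
$M_{G_j}\to M_G$ uniformly.
\end{proof}

Let $\sgn a:=1$ for $a\geq0$ and $\sgn a:=-1$ for $a<0$. Given $G\in\KK$, a
function $\phi\in C^2(\Rd)$ with bounded Hessian, and a point $x$ where
$p:=\nabla\phi(x)\neq0$, we define
\begin{equation}\label{eq:F}
F_\ep^G(\phi,x):=\frac{|p|}{\ep}\int_{\Rd}G(y)
\Bigl[\sgn(p\cdot y)-\sgn\bigl(\phi(x+\ep y)-\phi(x)\bigr)\Bigr]\de y.
\end{equation}
If $\nabla\phi(x)=0$, we set $F_\ep^G(\phi,x):=0$. Matrices are measured in
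the operator norm.

\begin{proposition}\label{stm:bound}
The integral in \eqref{eq:F} converges absolutely, and
\begin{equation}\label{eq:key}
|F_\ep^G(\phi,x)|\leq\norm G\,\sup|\nabla^2\phi|\qquad\text{for all }\ep>0.
\end{equation}
If $G$ is supported in $B(0,\rho)$, the supremum may be restricted to
$B(x,\ep\rho)$. Moreover,
\begin{equation}\label{eq:FH}
F_\ep^K(\phi,x)=|\nabla\phi(x)|\,H_\ep(\{\phi\geq\phi(x)\},x)
\qquad\text{if }\nabla\phi(x)\neq0.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $p\neq0$. Let $A$ be the relevant supremum. For $y$ in the
support of $G$, Taylor's formula gives
\[
|\phi(x+\ep y)-\phi(x)-\ep\,p\cdot y|\leq\tfrac12A\ep^2|y|^2.
\]
So the two signs in \eqref{eq:F} agree unless
$|y\cdot\hat p|\leq\lambda|y|^2$, where $\lambda:=A\ep/(2|p|)$. By
Lemma~\ref{stm:slab} the integral converges absolutely, and
$|F_\ep^G(\phi,x)|\leq\frac{|p|}{\ep}\,2\lambda\norm G=A\norm G$.

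Since $K$ is even and integrable on $\{|y|>r\}$, the integral of
$K(y)\sgn(p\cdot y)$ over that set is zero. Letting $r\to0^+$ shows that the
limit in \eqref{eq:Heps} exists and that \eqref{eq:FH} holds.
\end{proof}

\section{Level-set flows and viscosity solutions}\label{sec:visc}

We use the notions of solution of \cite[Section 4]{CP}. Test functions belong
to $C^2([0,+\infty)\times\Rd)$, and $\nabla$, $\nabla^2$ act on the space
variable.

\begin{definition}\label{def:sol}
Let $v\colon[0,+\infty)\times\Rd\to\R$ be locally bounded and upper
semicontinuous, with $v(0,\cdot)\leq u_0$.
\begin{itemize}
\item[(i)] $v$ is a subsolution to \eqref{eq:eps-pb} if, at every global
maximum point $(t,x)$ of $v-\phi$ with $t>0$,
\[
\partial_t\phi+|\nabla\phi|\,H_\ep(\{\phi(t,\cdot)\geq\phi(t,x)\},x)\leq0,
\]
where the second term is read as $0$ if $\nabla\phi(t,x)=0$.
\item[(ii)] $v$ is a subsolution to \eqref{eq:lim-pb} if, at every local
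maximum point $(t,x)$ of $v-\phi$ with $t>0$,
\[
\begin{cases}
\partial_t\phi-\tr\bigl(M_K(\widehat{\nabla\phi})\nabla^2\phi\bigr)\leq0
&\text{if }\nabla\phi\neq0,\\
\partial_t\phi\leq0&\text{if }\nabla\phi=0\text{ and }\nabla^2\phi=0.
\end{cases}
\]
\end{itemize}
For either problem, $w$ is a supersolution if $-w$ is a subsolution with datum
$-u_0$. A solution is a function that is both a subsolution and a
supersolution.
\end{definition}

Since $H_\ep(E^c,x)=-H_\ep(E,x)$ and $M_K(-e)=M_K(e)$, this is the usual notion
of supersolution, with minima and strict superlevel sets. In (ii) it makes no
difference whether maxima are local or global. Condition (ii) is also
equivalent to the formulation by semicontinuous envelopes of the operator; see
\cite[Proposition 2.2]{BG} and, for general operators, \cite[Chapter 2]{Giga}.

The uniqueness theory for \eqref{eq:lim-pb} rests on the following classical
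comparison principle \cite[Theorem 2.1]{GGIS}; see also
\cite[Chapter 3]{Giga}.

\begin{theorem}\label{stm:comparison}
Let $M$ be a continuous, even map from $\Sd$ to the positive semidefinite
symmetric matrices, and let $u_0$ be bounded and Lipschitz. If $v$ is a bounded
subsolution and $w$ a bounded supersolution to \eqref{eq:lim-pb}, with $M$ in
place of $M_K$, then $v\leq w$.
\end{theorem}

It applies to $M=M_K$, by Lemma~\ref{stm:slab} and because $K\geq0$.

\section{Convergence of the curvatures}\label{sec:curv}

Both theorems will follow from the next statement.

\begin{proposition}\label{stm:limit}
Let $\phi$ be a test function with $A:=\sup|\nabla^2\phi|<+\infty$. Let
$\ep_n\to0^+$ and $(t_n,x_n)\to(t,x)$, and put $p:=\nabla\phi(t,x)$,
$X:=\nabla^2\phi(t,x)$. Then, for every $G\in\KK$,
\[
\lim_{n\to+\infty}F_{\ep_n}^G(\phi(t_n,\cdot),x_n)=
\begin{cases}
-\tr(M_G(\hat p)X)&\text{if }p\neq0,\\
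0&\text{if }p=0\text{ and }X=0.
\end{cases}
\]
\end{proposition}

\begin{proof}
The terms of the sequence and the claimed limit are linear in $G$. By
\eqref{eq:key} and \eqref{eq:slab}, all are bounded in absolute value by
$A\norm G$. By density, we may thus assume that $G\in\Cc$, with support in some
ball $B(0,\rho)$.

If $X=0$, the supremum of $|\nabla^2\phi(t_n,\cdot)|$ over $B(x_n,\ep_n\rho)$
tends to $0$, and Proposition~\ref{stm:bound} gives the claim.

If $p\neq0$, then $p_n:=\nabla\phi(t_n,x_n)\neq0$ for large $n$. Choose
rotations $R_n\to\mathrm{id}$ with $R_n\hat p=\hat p_n$, and substitute in
\eqref{eq:F}
\[
y=y_n(z,\tau):=R_n\Bigl(z+\frac{\ep_n\tau}{|p_n|}\,\hat p\Bigr),
\qquad z\in p^\perp,\ \tau\in\R.
\]
The Jacobian is $\ep_n/|p_n|$, and $p_n\cdot y_n=\ep_n\tau$. By Taylor's
formula,
\[
\phi(t_n,x_n+\ep_ny_n)-\phi(t_n,x_n)=\ep_n^2(\tau+q_n),
\qquad|q_n|\leq\tfrac12A|y_n|^2,
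\]
where $y_n\to z$ and $q_n\to\frac12Xz\cdot z$ for each fixed $(z,\tau)$. Hence
\[
F_{\ep_n}^G(\phi(t_n,\cdot),x_n)=\int_{p^\perp}\int_\R
G(y_n)\bigl[\sgn\tau-\sgn(\tau+q_n)\bigr]\de\tau\de\Hd(z).
\]
The integrand is bounded by $2\sup|G|$, and it vanishes unless $|z|\leq\rho$
and $|\tau|\leq A\rho^2/2$. Since $\int_\R[\sgn\tau-\sgn(\tau+q)]\de\tau=-2q$
for all $q\in\R$, dominated convergence shows that the limit is
\[
-\int_{p^\perp}G(z)\,Xz\cdot z\de\Hd(z)=-\tr(M_G(\hat p)X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stm:main1}]
Gluing local defining functions and the constants $\pm1$ with a partition of
unity, we find $\phi\in C^2(\Rd)$, constant outside a ball, which is positive
in the interior of $E$, negative outside $\overline E$, and has nonzero
gradient on $\Sigma$. The sets $E$ and $\{\phi\geq0\}$ differ by a null set.
So \eqref{eq:FH} and Proposition~\ref{stm:limit} give
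$H_{\ep_n}(E,x_n)\to H_0(\Sigma,x)$ whenever $\ep_n\to0^+$ and $x_n\to x$ in
$\Sigma$. As $\Sigma$ is compact and $H_0(\Sigma,\cdot)$ is continuous, the
convergence is uniform.
\end{proof}

\section{A priori bounds for the rescaled flows}\label{sec:apriori}

We only need to control the size of $u_\ep$ and its behavior near $t=0$. As in
\cite[Section 5]{DFM} and \cite[Section 6]{CP}, we use explicit radial test
functions. Thanks to \eqref{eq:key}, their curvature need not be computed.

\begin{proposition}\label{stm:apriori}
Let $u_0$ be $L$-Lipschitz with $|u_0|\leq m$. Every bounded solution $u_\ep$
to \eqref{eq:eps-pb} satisfies, for all $t\geq0$ and $x\in\Rd$,
\[
|u_\ep(t,x)|\leq m\qquad\text{and}\qquad
|u_\ep(t,x)-u_0(x)|\leq L\sqrt{2\norm K\,t}.
\]
\end{proposition}

\begin{proof}
Fix $x$, and let $A>0$ and $c\in\R$ be such that
$u_0(y)\leq c+\frac A2|y-x|^2$ for all $y$. For $b>A\norm K$, put
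\[
\phi(t,y):=c+bt+\tfrac A2|y-x|^2.
\]
As $u_\ep$ is bounded, $u_\ep-\phi$ attains a global maximum. This cannot
happen at a positive time, because $\partial_t\phi+F_\ep^K\geq b-A\norm K>0$ by
\eqref{eq:key}. So it happens at $t=0$, and $u_\ep\leq\phi$. Letting
$b\to A\norm K$, we get
\[
u_\ep(t,x)\leq c+A\norm K\,t.
\]
Taking $c=m$ and $A\to0^+$ gives $u_\ep\leq m$. Taking $c=u_0(x)+L^2/(2A)$ and
optimizing in $A$ gives $u_\ep(t,x)\leq u_0(x)+L\sqrt{2\norm K\,t}$. The lower
bounds follow by considering $-u_\ep$.
\end{proof}

\section{Convergence of the flows}\label{sec:conv}

\begin{proof}[Proof of Theorem~\ref{stm:main2}]
Let $m:=\sup|u_0|$. For $\xi=(t,x)\in[0,+\infty)\times\Rd$, define
\[
\overline u(\xi):=\limsup_{\ep\to0^+,\ \eta\to\xi}u_\ep(\eta),\qquad
\underline u(\xi):=\liminf_{\ep\to0^+,\ \eta\to\xi}u_\ep(\eta).
\]
These functions are upper and lower semicontinuous, respectively. By
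Proposition~\ref{stm:apriori}, $-m\leq\underline u\leq\overline u\leq m$, and
both equal $u_0$ at $t=0$.

\smallskip
\noindent\textbf{Step 1: $\overline u$ is a subsolution to \eqref{eq:lim-pb}.}
Let $\overline u-\phi$ have a local maximum at $\xi=(t,x)$, with $t>0$. We
modify $\phi$ without changing its first and second derivatives at $\xi$.
Adding a constant and $|\cdot-\xi|^4$, we arrange that
$\phi(\xi)=\overline u(\xi)$ and that $\phi>\overline u$ elsewhere in an open
neighborhood $U\subset(0,+\infty)\times\Rd$ of $\xi$. We then replace $\phi$ by
$\zeta\phi+(1-\zeta)(m+1)$, where $\zeta\in C_c^\infty(U)$, $0\leq\zeta\leq1$,
and $\zeta=1$ near $\xi$. Now $\phi$ has bounded Hessian, and
$\phi>\overline u$ everywhere except at $\xi$.

Choose $\ep_n\to0^+$ and $\eta_n\to\xi$ such that
$(u_{\ep_n}-\phi)(\eta_n)\to0$. Outside the support of $\zeta$ we have
$u_{\ep_n}-\phi\leq-1$. So, for large $n$, $u_{\ep_n}-\phi$ attains its global
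maximum at a point $\xi_n=(t_n,x_n)$ of that support. Any cluster point $\xi'$
of $\{\xi_n\}$ satisfies
\[
(\overline u-\phi)(\xi')\geq\liminf_{n\to+\infty}(u_{\ep_n}-\phi)(\xi_n)\geq0,
\]
and therefore $\xi_n\to\xi$. By Definition~\ref{def:sol}(i) and \eqref{eq:FH},
\[
\partial_t\phi(\xi_n)+F_{\ep_n}^K(\phi(t_n,\cdot),x_n)\leq0.
\]
Letting $n\to+\infty$ and using Proposition~\ref{stm:limit}, we obtain the
required inequality in both cases of Definition~\ref{def:sol}(ii).

\smallskip
\noindent\textbf{Step 2: conclusion.}
Step 1, applied to $-u_\ep$, shows that $\underline u$ is a supersolution to
\eqref{eq:lim-pb}. Theorem~\ref{stm:comparison} then gives
$\overline u\leq\underline u$. Hence $u:=\overline u=\underline u$ is a bounded
continuous solution, and by the same theorem it is the only one. Finally, the
equality $\overline u=\underline u$ says that $u_{\ep_n}(\eta_n)\to u(\xi)$
whenever $\ep_n\to0^+$ and $\eta_n\to\xi$. Since $u$ is continuous, this is
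locally uniform convergence in $[0,+\infty)\times\Rd$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHLM}
O. Alvarez, P. Hoch, Y. Le Bouar, and R. Monneau,
\emph{Dislocation dynamics: short-time existence and uniqueness of the solution},
Arch. Ration. Mech. Anal. \textbf{181} (2006), 449--504.

\bibitem{BG}
G. Barles and C. Georgelin,
\emph{A simple proof of convergence for an approximation scheme for computing
motions by mean curvature},
SIAM J. Numer. Anal. \textbf{32} (1995), 484--500.

\bibitem{BP}
G. Barles and B. Perthame,
\emph{Discontinuous solutions of deterministic optimal stopping time problems},
RAIRO Mod\'el. Math. Anal. Num\'er. \textbf{21} (1987), 557--579.

\bibitem{BN}
G. Bellettini and M. Novaga,
\emph{Comparison results between minimal barriers and viscosity solutions for
geometric evolutions},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{26} (1998), 97--131.

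\bibitem{CDNP}
A. Cesaroni, L. De Luca, M. Novaga, and M. Ponsiglione,
\emph{Stability results for nonlocal geometric evolutions and limit cases for
fractional mean curvature flows},
Comm. Partial Differential Equations \textbf{46} (2021), 1344--1371;
arXiv:2003.02248.

\bibitem{CDNV}
A. Cesaroni, S. Dipierro, M. Novaga, and E. Valdinoci,
\emph{Fattening and nonfattening phenomena for planar nonlocal curvature flows},
Math. Ann. \textbf{375} (2019), 687--736.

\bibitem{CP}
A. Cesaroni and V. Pagliari,
\emph{Convergence of nonlocal geometric flows to anisotropic mean curvature motion},
Discrete Contin. Dyn. Syst. \textbf{41} (2021), 4987--5008.
Numbering refers to arXiv:1811.01732.

\bibitem{CMP}
A. Chambolle, M. Morini, and M. Ponsiglione,
\emph{Nonlocal curvature flows},
Arch. Ration. Mech. Anal. \textbf{218} (2015), 1263--1329.

\bibitem{CFMN}
G. Ciraolo, A. Figalli, F. Maggi, and M. Novaga,
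\emph{Rigidity and sharp stability estimates for hypersurfaces with constant and
almost-constant nonlocal mean curvature},
J. Reine Angew. Math. \textbf{741} (2018), 275--294.

\bibitem{CGL}
W. Cygan, T. Grzywny, and J. Lenczewska,
\emph{Asymptotics and geometric flows for a class of nonlocal curvatures},
arXiv:2308.16660.

\bibitem{DFM}
F. Da Lio, N. Forcadel, and R. Monneau,
\emph{Convergence of a non-local eikonal equation to anisotropic mean curvature
motion. Application to dislocation dynamics},
J. Eur. Math. Soc. \textbf{10} (2008), 1061--1104.

\bibitem{Giga}
Y. Giga,
\emph{Surface Evolution Equations: A Level Set Approach},
Monographs in Mathematics 99, Birkh\"auser, Basel, 2006.

\bibitem{GGIS}
Y. Giga, S. Goto, H. Ishii, and M.-H. Sato,
\emph{Comparison principle and convexity preserving properties for singular
degenerate parabolic equations on unbounded domains},
Indiana Univ. Math. J. \textbf{40} (1991), 443--470.

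\bibitem{Imb}
C. Imbert,
\emph{Level set approach for fractional mean curvature flows},
Interfaces Free Bound. \textbf{11} (2009), 153--176.

\bibitem{IPS}
H. Ishii, G. E. Pires, and P. E. Souganidis,
\emph{Threshold dynamics type approximation schemes for propagating fronts},
J. Math. Soc. Japan \textbf{51} (1999), 267--308.

\end{thebibliography}

\end{document}
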